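# Every large tournament of order $\binom{k+1}{2}$ contains the 1-subdivision of $T_k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_k$ be the 1-subdivision of the transitive tournament on $k$ vertices. We prove that for all sufficiently large $k$, every tournament on $|V(H_k)|=\binom{k+1}{2}$ vertices contains $H_k$. This determines the oriented Ramsey number of $H_k$ exactly. It improves the bound $(2+o(1))k^2$ of Draganić, Munhá Correia, Sudakov and Yuster, and answers their question whether this number is $k^2/2+o(k^2)$.

## 1. Introduction

The *oriented Ramsey number* $\vec r(H)$ of an acyclic digraph $H$ is the least $n$ such that every $n$-vertex tournament contains a copy of $H$. The 1-subdivision $H_k$ of the transitive tournament $T_k$ consists of a *branch sequence* $v_1,\dots,v_k$ and, for each $i<j$, a path $v_i\to z_{ij}\to v_j$ through a new vertex $z_{ij}$. It has $\binom{k+1}{2}$ vertices, so $\vec r(H_k)\ge\binom{k+1}{2}$.

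Girão, Popielarz and Snyder [3] proved that $\vec r(H_k)=O(k^2\log^3k)$ and conjectured that $\vec r(H_k)=O(k^2)$. Kim, Lee and Seo [5] proved that $\vec r(H_k)=O(k^2\log\log k)$. Draganić, Munhá Correia, Sudakov and Yuster [1] settled the conjecture by showing that
$$\vec r(H_k)\le(2+o(1))k^2 .$$
To our knowledge this is the best previous bound. They noted that doubly regular tournaments prevent their greedy embedding from improving the constant $2$, and asked whether $\vec r(H_k)=k^2/2+o(k^2)$. We show that the trivial lower bound is in fact the exact value.

**Theorem 1.** *For all sufficiently large $k$,*
$$\vec r(H_k)=\binom{k+1}{2}.$$
*That is, every tournament on $\binom{k+1}2$ vertices contains a spanning copy of $H_k$.*

**Outline.** Once the branch sequence is chosen, we need a perfect matching between the pairs of branch vertices and the remaining vertices. The main new step (Section 3) uses Brouwer's theorem to choose an ordering of the tournament and a probability distribution on its vertices simultaneously. If the branch vertices are sampled from this distribution, an explicit formula gives an almost perfect fractional matching. Section 4 proves an expansion property, which provides slack in Hall's condition. Section 5 deals with vertices that can subdivide only a few pairs. Sections 6 and 7 choose the branch sequence and verify Hall's condition.

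We take from [1] the idea of sampling the branch vertices at random. The observation that few vertices are poorly connected to a given vertex appears in [1, 3]. A Hall-type formulation is used for immersions in [2]. Our fixed-point argument is modelled on the existence of Nash equilibria [8], and Proposition 4(d) is a coarse weighted analogue of the feedback property of median orders [4].

## 2. Notation and tools

Throughout, $k$ is large, $n=\binom{k+1}{2}$, and $T$ is a tournament on an $n$-element set $V$. Thus $k\sim\sqrt{2n}$. All asymptotic estimates are uniform in $T$ and in the vertices and sets involved. The notation $\tilde O(\cdot)$ hides a fixed power of $\log n$. Put
$$\ell=\log^3 n,\qquad \alpha=\ell^{-4},\qquad \beta=\frac1{4\ell},\qquad \tau=\frac{\ell^5}{n},\qquad \theta=n^{-0.99}.$$
For distinct $u,v\in V$ let $S(u,v)=N^+(u)\cap N^-(v)$. Then
$$S(u,v)\subseteq N^+(u)\setminus N^+(v)\subseteq S(u,v)\cup\{v\}. \tag{1}$$

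A *weighting* is a vector $w\in[0,\tau]^V$ with $\sum_v w_v=1$. For $U\subseteq V$ we write $w(U)=\sum_{v\in U}w_v$. Weighted degrees are denoted by
$$d^\pm_U(v)=w(N^\pm(v)\cap U),\qquad d^+(v)=d^+_V(v).$$

**Lemma 2.** *Let $w$ be a weighting, $U\subseteq V$, $u\in V$ and $t\ge0$. Each of the following sets has weight at most $2t+\tau$:*
$$\{v\in U:d^-_U(v)\le t\},\qquad \{v\in U\cap N^+(u): w(S(u,v)\cap U)\le t\},$$
$$\{v\in U:d^+_U(v)\le t\},\qquad \{v\in U\cap N^-(u): w(S(v,u)\cap U)\le t\}.$$

*Proof.* If $W$ is the first set, then
$$t\,w(W)\ge\sum_{v\in W}w_vd_W^-(v)=\tfrac12\Big(w(W)^2-\sum_{v\in W}w_v^2\Big)\ge\tfrac12w(W)(w(W)-\tau).$$
The second set is the first with $U\cap N^+(u)$ in place of $U$. The other two bounds follow by reversing all arcs. ∎

**Lemma 3.** *If $K\subseteq\mathbb R^d$ is nonempty, compact and convex, and $F:K\to\mathbb R^d$ is continuous, then some $x\in K$ satisfies $\langle F(x),x'-x\rangle\le0$ for all $x'\in K$.*

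*Proof.* Apply Brouwer's theorem to the map that sends $x$ to the point of $K$ nearest to $x+F(x)$. ∎

Besides Hall's theorem and the Chernoff bounds, we use two concentration inequalities.

**McDiarmid's inequality [7].** If $\Xi$ is a function of $n$ independent variables, and changing any one variable changes $\Xi$ by at most $b$, then $\Pr(|\Xi-\mathbb E\Xi|\ge t)\le2\exp(-2t^2/(nb^2))$.

**The Kim–Vu inequality in degree two [6].** Let $R\subseteq V$ contain each $v$ independently with probability $q_v$. Let $\Xi=\sum_{\{u,v\}\subseteq R}c_{uv}$, where $0\le c_{uv}\le b$ for all pairs and $\sum_{v\ne u}q_vc_{uv}\le b$ for all $u$. Then, for an absolute constant $C$ and all $t>1$,
$$\Pr\Big(|\Xi-\mathbb E\Xi|>Ct^2\sqrt{b\max(b,\mathbb E\Xi)}\Big)\le Cne^{-t}.$$

## 3. A balanced weighting and ordering

A *layout* is a pair $(c,\xi)$ with $c:V\to\{1,2,3\}$ and $\xi\in[0,\theta]^V$. Its *classes* are $P=c^{-1}(1)$, $M=c^{-1}(2)$ and $Q=c^{-1}(3)$.

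A weighting and a layout determine a linear order $\prec$ on $V$. We put $P\prec M\prec Q$ and order each class by decreasing $d^+(v)+\xi_v$, breaking ties by a fixed order of $V$. An arc $u\to v$ is *forward* if $u\prec v$. Define
$$f_1(u)=d^+_{M\cup Q}(u),\qquad f_2(u)=d_P^-(u)+d_Q^+(u),\qquad f_3(u)=d^-_{P\cup M}(u).$$
Thus $f_{c(u)}(u)$ is the weight of the vertices in other classes that are joined to $u$ by a forward arc.

A *pair* $e=uv$ is a two-element subset of $V$. If $u\prec v$, put
$$S_e=S(u,v),\qquad s_e=w(S_e)+\theta,\qquad \mu_e=2w_uw_v .$$
Each pair distributes mass over $S_e$ according to
$$p(e,z)=\mathbf 1_{z\in S_e}\,\frac{w_z}{s_e}\Big(1+\alpha\min\{1,\beta/s_e\}\Big).$$
We write $p(e,U)=\sum_{z\in U}p(e,z)$. Then
$$p(e,z)\le \frac{2w_z}{s_e},\qquad 1-\frac{\theta}{s_e}\le p(e,V)\le1+\alpha\min\{1,\beta/s_e\}. \tag{2}$$
The *load* of $z$ is $\rho(z)=n\sum_e\mu_e\,p(e,z)$, where the sum is over all pairs.

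**Proposition 4.** *There are a weighting $w$ and a layout $(c,\xi^0)$ such that the following hold for every layout $(c,\xi)$ in which $\xi$ differs from $\xi^0$ on at most $\ell$ vertices.*

- **(a)** $w_z\ge1/(3\ell n)$ *for all $z$.*
- **(b)** $\sum_{v\ne u}w_v/s_{uv}\le\ell$ *for all $u$.*
- **(c)** $\rho(z)\le1+\alpha/3$ *for all $z$, and $\rho(z)\ge1-\alpha/3$ whenever $w_z<\tau$.*
- **(d)** $f_{c(u)}(u)\ge f_i(u)-o(1)$ *for all $u$ and $i$.*

*Proof.* **Step 1: the fixed point.** Let $K$ be the set of all $(w,\pi)$, where $w$ is a weighting and $\pi=(\pi_v)_{v\in V}$ is a family of probability distributions on $\{1,2,3\}$. This set is nonempty, compact and convex.

Given $(w,\pi)\in K$, form a random layout by choosing each $c(v)$ according to $\pi_v$ and each $\xi_v$ uniformly from $[0,\theta]$, all independently. With $\lambda=1/\log n$, put
$$\bar\rho(z)=\mathbb E\rho(z),\qquad g_i(u)=\mathbb Ef_i(u)-\lambda i\,d^+(u).$$
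These are continuous functions of $(w,\pi)$. For $\bar\rho$, this follows from the continuity of
$$\Pr(u\prec v)=\sum_{i<j}\pi_u(i)\pi_v(j)+\sum_i\pi_u(i)\pi_v(i)\,\Pr\big(\xi_v-\xi_u<d^+(u)-d^+(v)\big).$$
Apply Lemma 3 to $F=\big((-\bar\rho(z))_z,(g_i(u))_{u,i}\big)$. As $K$ is a product, we obtain $(w,\pi)$ such that
$$\sum_zw_z\bar\rho(z)\le\sum_zw'_z\bar\rho(z)\quad\text{for every weighting }w', \tag{3}$$
$$\pi_u(i)>0\ \Longrightarrow\ g_i(u)=\max_jg_j(u). \tag{4}$$
Here $\bar\rho$ and $g_i$ are evaluated at $(w,\pi)$, which we now fix. Call a layout *admissible* if $\pi_u(c(u))>0$ for all $u$.

**Step 2: every admissible layout satisfies (b).** We first show that in an admissible layout,
$$\max\{w(S(u,v)),\,w(S(v,u))\}\le 3s_{uv}/\lambda\quad\text{for all }u\ne v. \tag{5}$$
Assume $u\prec v$, so that only $w(S(v,u))$ needs to be bounded. If $c(u)=c(v)$, then $d^+(u)\ge d^+(v)-\theta$. By (1), $w(S(v,u))\le w(S(u,v))+\tau+\theta$, which suffices.

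Now suppose $c(u)=i<j=c(v)$. For $m\in\{1,2,3\}$ let
$$h_m(z)=\sum_{t>m}\pi_z(t)-\sum_{t<m}\pi_z(t)-\lambda m .$$
Since $N^-(x)=V\setminus(N^+(x)\cup\{x\})$, we have
$$g_m(x)=C_m+\sum_{z\in N^+(x)}w_zh_m(z)-\varepsilon_m(x),$$
where $C_m=\sum_zw_z\sum_{t<m}\pi_z(t)$ does not depend on $x$, and $0\le\varepsilon_m(x)\le\tau$. Moreover $\lambda\le h_i(z)-h_j(z)\le3$ for all $z$. Hence (4) and (1) give
$$\begin{aligned}
0&\le g_i(u)-g_j(u)+g_j(v)-g_i(v)\\
&\le 3w(N^+(u)\setminus N^+(v))-\lambda w(N^+(v)\setminus N^+(u))+2\tau\\
&\le3w(S(u,v))-\lambda w(S(v,u))+5\tau .
\end{aligned}$$
As $5\tau\le3\theta$, this proves (5).

By (5) and Lemma 2, for every $u$ and every $t\ge\theta$,
$$w(\{v\neq u:s_{uv}\le t\})\le2(6t/\lambda+\tau)\le13t/\lambda .$$
All the $s_{uv}$ lie in $[\theta,2]$. Summing over dyadic ranges gives $\sum_{v\neq u}w_v/s_{uv}=O(\lambda^{-1}\log n)=O(\log^2n)$, which proves (b).

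**Step 3: expected loads.** By (b), every admissible layout satisfies
$$\sum_e\mu_e/s_e\le\ell. \tag{6}$$
Also $1-\tau\le\sum_e\mu_e\le1$. Thus (2) yields
$$\bar\rho(z)\le2\ell n\,w_z,\qquad 1-\tau-\theta\ell\le\frac1n\sum_z\bar\rho(z)\le1+\alpha\beta\ell=1+\frac\alpha4. \tag{7}$$
Let $\rho^*=\max_z\bar\rho(z)$, attained at $z_0$. By (7), $\rho^*\ge1-o(\alpha)$ and $w_{z_0}>0$.

If $w_z<\tau$, then $\bar\rho(z)=\rho^*$, since otherwise moving a little weight from $z_0$ to $z$ would contradict (3). Together with the first inequality in (7), this proves (a). At most $1/\tau=n\ell^{-5}$ vertices have weight $\tau$, so (7) also gives
$$\rho^*\le\frac{1+\alpha/4}{1-\ell^{-5}}=1+\frac\alpha4+o(\alpha).$$

**Step 4: choosing the layout.** Changing $(c(u),\xi_u)$ for a single $u$ affects the order only on pairs containing $u$. By (2) and (b), in any admissible layout these pairs contribute at most $4n\tau^2\ell=\tilde O(1/n)$ to $\rho(z)$. Such a change also alters each $f_i(v)$ by at most $\tau$.

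By McDiarmid's inequality and a union bound, there is therefore an admissible layout $(c,\xi^0)$ in which every $\rho(z)$ and every $f_i(v)$ is within $n^{-1/3}$ of its expectation. Changing at most $\ell$ coordinates of $\xi^0$ preserves admissibility, leaves the $f_i$ unchanged, and alters each load by $\tilde O(1/n)$. Now (c) follows from Step 3. Part (d) follows from (4), with error at most $2\lambda+2n^{-1/3}$. ∎

Fix $w$, $c$ and $\xi^0$ as in Proposition 4. Comparing $f_2$ with $f_1$ and $f_3$ in (d) gives
$$d_P^-(u)\le d_M^+(u)+o(1)\ \ (u\in P),\qquad d_Q^+(u)\le d_M^-(u)+o(1)\ \ (u\in Q), \tag{8}$$
$$d_P^-(u)\ge d_M^+(u)-o(1),\qquad d_Q^+(u)\ge d_M^-(u)-o(1)\qquad(u\in M). \tag{9}$$
By (8) and Lemma 2, both $w(P)$ and $w(Q)$ are at most $2w(M)+o(1)$. Also $f_1(u)+f_3(u)\ge w(M)-\tau$ for every $u$. Consequently
$$w(M)\ge\tfrac15-o(1),\qquad f_{c(u)}(u)\ge\tfrac1{11}\quad\text{for all }u\in V. \tag{10}$$

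## 4. Expansion

The next lemma holds for every layout $(c,\xi)$ with the fixed classes.

**Lemma 5.** *There is an absolute constant $c_0>0$ such that every partition $V=X\cup Y$ with $w(X),w(Y)\ge\theta$ satisfies*
$$\Gamma(X,Y):=\sum_e\mu_e\,w(S_e\cap X)\,w(S_e\cap Y)\ge c_0\,w(X)^2w(Y)^2 .$$

*Proof.* Let $\gamma=10^{-4}$ and $\varepsilon=\gamma^2$. Call $x\in X$ and $y\in Y$ *linked* if the arc between them is forward. Let $\phi$ be the sum of $w_xw_y$ over linked pairs.

*Case 1: $\phi\ge\varepsilon w(X)w(Y)$.* Fix $x\in X$. By Lemma 2, the vertices $y$ that are linked to $x$ and satisfy $w(S_{xy}\cap Y)\le\varepsilon w(Y)/20$ have total weight at most
$$2(\varepsilon w(Y)/10+\tau)\le\varepsilon w(Y)/4.$$
Here we used $\tau=o(\theta)$. The same holds with $X$ and $Y$ exchanged. So the linked pairs satisfying both $w(S_{xy}\cap X)>\varepsilon w(X)/20$ and $w(S_{xy}\cap Y)>\varepsilon w(Y)/20$ contribute at least $\varepsilon w(X)w(Y)/2$ to $\phi$. Hence $\Gamma(X,Y)\ge\varepsilon^3w(X)^2w(Y)^2/400$.

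*Case 2: $\phi<\varepsilon w(X)w(Y)$.* By (10), $\phi\ge w(X)(1/11-w(X))$, so $w(X)\ge1/12$. Likewise $w(Y)\ge1/12$. Call a vertex *typical* if the vertices linked to it have total weight at most $\gamma$. The atypical vertices have total weight at most $2\phi/\gamma\le\gamma$.

By (8), a typical $u\in X\cap P$ satisfies
$$d_P^-(u)\le d_M^+(u)+o(1)\le w(X\cap M)+\gamma+o(1).$$
By Lemma 2, the typical vertices of $X\cap P$ have weight at most $2w(X\cap M)+2\gamma+o(1)$. The same argument applies to $X\cap Q$. Therefore
$$\tfrac1{12}\le w(X)\le5w(X\cap M)+5\gamma+o(1),$$
and so $w(X\cap M)\ge1/61$.

Let $X'$ be the set of typical $x\in X\cap M$ with $d_M^+(x),d_M^-(x)>10^{-3}$. By Lemma 2,
$$w(X')\ge\tfrac1{61}-\gamma-4\cdot10^{-3}-2\tau>\tfrac1{100}.$$
Define $Y'\subseteq Y\cap M$ in the same way, so that $w(Y')>1/100$.

Take $x\in X'$ and $y\in Y'$, and suppose that $x\prec y$. By (9), $N^-(y)\cap P$ has weight at least $10^{-3}-o(1)$. Remove from this set all vertices linked to $x$ or to $y$, which have weight at most $2\gamma$. A remaining vertex lies in $Y$, because it is not linked to $y$. It is then an out-neighbour of $x$, because it is not linked to $x$. Thus $w(S_{xy}\cap Y)\ge1/2000$.

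Similarly, every vertex of $N^+(x)\cap Q$ that is linked to neither $x$ nor $y$ lies in $S_{xy}\cap X$. Thus $w(S_{xy}\cap X)\ge1/2000$. Both bounds also hold when $y\prec x$, by symmetry. Summing over $X'\times Y'$ bounds $\Gamma(X,Y)$ below by a positive absolute constant. ∎

## 5. Exceptional vertices

We need two elementary lemmas. The first refines the classical greedy construction of a dominating set of logarithmic size.

**Lemma 6.** *For every nonempty $U\subseteq V$, the tournament $T[U]$ contains a copy of $H_r$, for some $r\le\log_2(n+1)$, whose set $A$ of branch vertices has the following property: every vertex of $U\setminus A$ has an in-neighbour in $A$. The same holds with "out-neighbour" in place of "in-neighbour".*

*Proof.* Put $U_1=U$. While $U_i\ne\emptyset$, let $a_i$ have maximum (unweighted) out-degree in $T[U_i]$, and put $U_{i+1}=U_i\cap N^-(a_i)$. Since $|U_{i+1}|\le(|U_i|-1)/2$, this produces $A=\{a_1,\dots,a_r\}$ with $r\le\log_2(n+1)$. The sets $W_i=U_i\cap N^+(a_i)$ partition $U\setminus A$.

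For $i<j$, the vertices $a_i,\dots,a_{j-1}$ all lie in $U_i\cap(N^+(a_j)\setminus N^+(a_i))$. By the choice of $a_i$, the set $U_i\cap(N^+(a_i)\setminus N^+(a_j))$ therefore has at least $j-i$ elements. As $a_j\to a_i$, this set equals $W_i\cap S(a_i,a_j)$. So for each $i$ we can greedily choose distinct $z_{ij}\in W_i\cap S(a_i,a_j)$ for $j=i+1,\dots,r$. This gives the copy of $H_r$.

The last assertion follows by reversing all arcs, since $H_r$ is isomorphic to its reverse. ∎

In a linearly ordered set of vertices, say that $z$ *serves* a pair with earlier vertex $u$ and later vertex $v$ if $u\to z\to v$.

**Lemma 7.** *Let $L\subseteq V$ be linearly ordered. Let $I\subseteq V\setminus L$ be a set of $m$ vertices, each with at least $m^2+m$ in-neighbours and at least $m^2+m$ out-neighbours in $L$. Then we can delete at most $m^2$ vertices of $L$, reorder the rest, and choose distinct pairs $e_z$ $(z\in I)$ of the remaining vertices, so that:*

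- *each $z\in I$ serves $e_z$ in the new order;*
- *every pair whose relative order has changed is one of the $e_z$.*

*Proof.* While some unmarked $z\in I$ serves fewer than $m$ pairs of the current set, delete one vertex from each of those pairs and mark $z$. At most $m^2$ vertices are deleted. Let $L'$ be the remaining set. Each unmarked vertex serves at least $m$ pairs of $L'$. For each marked $z$, all out-neighbours of $z$ in $L'$ precede all its in-neighbours in $L'$, and there are at least $m$ of each.

Process the marked vertices one at a time, maintaining that the current order differs from the original one exactly on the pairs assigned so far. When we reach $z$, fewer than $m$ pairs have been reversed. So some out-neighbour of $z$ still precedes some in-neighbour. Hence some out-neighbour $v$ *immediately* precedes an in-neighbour $u$. This pair is in its original order, so it is unassigned. Transpose $u$ and $v$ and put $e_z=uv$. No other pair changes its order.

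Finally, give each unmarked $z$ in turn an unassigned pair that it served in the original order. There are at least $m$ candidates, and fewer than $m$ have been assigned. ∎

Put $\eta=n^{-0.1}$ and define
$$P_0=\{z\in P:d_P^-(z)\le\eta\},\qquad Q_0=\{z\in Q:d_Q^+(z)\le\eta\},\qquad E=P_0\cup Q_0 .$$
By Lemma 2 and Proposition 4(a), $|E|=\tilde O(n^{0.9})$.

**Lemma 8.** *There are sets $A_P\subseteq P_0$, $J\subseteq Q_0$ and $A_Q\subseteq Q_0\setminus J$, and a layout $(c,\xi)$ with $\xi=\xi^0$ outside $A:=A_P\cup A_Q$, such that:*

- **(i)** *$|A|=O(\log n)$, and $A$, ordered by $\prec$, is the branch sequence of a copy $G$ of $H_{|A|}$ in $T$;*
- **(ii)** *every vertex of $P_0\setminus A$ has an in-neighbour in $A_P$, and every vertex of $Q_0\setminus(A\cup J)$ has an out-neighbour in $A_Q$;*
- **(iii)** *$|J|=\tilde O(n^{0.01})$, and every $z\in J$ has $d_M^+(z),d_M^-(z)\ge1/12$.*

*Proof.* Let $A_P$ be the branch set given by Lemma 6 for $P_0$. Put
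$$J=\{z\in Q_0:\ |S(a,z)|\le\ell\text{ for some }a\in A_P\}.$$
Let $A_Q$ be the branch set given by the out-neighbour version of Lemma 6 for $Q_0\setminus J$. (For an empty set, take the empty branch set.) Then (ii) holds and $|A|=O(\log n)$.

If $a_1,\dots,a_r$ is either of these two branch sequences, set $\xi_{a_i}=2\ell\tau(r-i)$, which lies in $[0,\theta]$. Suppose that $i<j$ but $a_j\prec a_i$. Then $d^+(a_j)-d^+(a_i)\ge2\ell\tau$. By (1), $w(S(a_j,a_i))>\ell\tau$, and so $|S(a_j,a_i)|>\ell$. Also $|S(a,a')|>\ell$ for all $a\in A_P$ and $a'\in A_Q$, by the definition of $J$.

The two copies from Lemma 6 are vertex-disjoint. Keep their subdividing vertices for the pairs on which $\prec$ agrees with the original branch order. Every other pair $e\subseteq A$ has $|S_e|>\ell>\binom{|A|+1}{2}$, so these pairs can be subdivided greedily. This proves (i).

Let $z\in J$, with witness $a\in A_P$. Then $s_{az}\le\ell\tau+\theta\le2\theta$. For fixed $a$, Proposition 4(b) bounds the total weight of such $z$ by $2\theta\ell$. Proposition 4(a) then gives $|J|\le6\theta\ell^2n|A_P|=\tilde O(n^{0.01})$.

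Moreover, $N^+(a)\setminus N^+(z)$ and $N^-(z)\setminus N^-(a)$ both lie in $S(a,z)\cup\{a,z\}$, which has weight $o(1)$. Using (10), $z\in Q_0$ and $a\in P_0$, we obtain
$$d_M^+(z)\ge d^+_{M\cup Q}(a)-o(1)-d_Q^+(z)\ge\tfrac1{11}-o(1),$$
$$d_M^-(z)\ge d^-_{P\cup M}(z)-d_P^-(a)-o(1)\ge\tfrac1{11}-o(1).$$
This proves (iii). ∎

From now on, $\prec$, $S_e$, $s_e$, $p$ and $\rho$ refer to the layout of Lemma 8. Since $|A|\le\ell$, Proposition 4 applies to it.

## 6. Choosing the branch sequence

### A random sample

We sample according to $w$, with extra probability on $E$. Put
$$q=n^{-0.47},\qquad \kappa=k+n^{1/3}-q|E|,\qquad q_v=\kappa w_v+q\,\mathbf 1_{v\in E}.$$
Let $R$ contain each $v\in V$ independently with probability $q_v$. We have $\sum_vq_v=k+n^{1/3}$ and $q|E|=\tilde O(n^{0.43})$. Hence $\kappa^2/2=n(1+\tilde O(n^{-0.07}))$.

Since $\kappa\tau\le q$, Proposition 4(a) gives $q_v\le2q\le6\ell nq\,w_v$. By Proposition 4(b),
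$$\sum_{v\ne u}\frac{q_v}{s_{uv}}=\tilde O(n^{0.53})\qquad\text{for every }u. \tag{11}$$
Also $0\le q_uq_v-\kappa^2\mu_{uv}/2\le q(\mathbf 1_{u\in E}\,q_v+\mathbf 1_{v\in E}\,q_u)$. Thus (11) gives
$$\sum_{e=uv}\frac{q_uq_v-\kappa^2\mu_e/2}{s_e}\le q|E|\cdot\tilde O(n^{0.53})=\tilde O(n^{0.96}). \tag{12}$$

**Lemma 9.** *With probability $1-o(1)$, all of the following hold.*

- **(R1)** $k+\frac12n^{1/3}\le|R|\le k+2n^{1/3}$.
- **(R2)** *Let $U$ be any set of the form $S_e$, or of the form $N^\pm(z)\cap W$ with $W\in\{P,M,Q,P\cup M,M\cup Q,P_0,Q_0\}$. Then*
$$\tfrac12\sum_{v\in U}q_v-\ell\le|R\cap U|\le2\sum_{v\in U}q_v+\ell .$$
- **(R3)** $\sum_{e\subseteq R}p(e,z)=\rho(z)+o(\alpha)$ *for every $z$.*
- **(R4)** *For all $z,z'\in V$,*
$$|\{e\subseteq R:z,z'\in S_e\}|\ge\frac n2\sum_{e:\,z,z'\in S_e}\mu_e-n^{5/6}.$$
- **(R5)** *At most $n^{0.025}$ pairs $e\subseteq R$ have $s_e<n^{-0.98}$.*
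- **(R6)** $\sum_{a\in A}\sum_{v\in R\setminus\{a\}}1/s_{av}\le n^{0.6}$.

*Proof.* (R1) and (R2) follow from the Chernoff bounds. In (R2), each of the $O(n^2)$ sets fails with probability $e^{-\Omega(\ell)}$.

For (R3), recall that $p(e,z)\le2\tau/s_e$. By (12), the expectation of the sum is
$$\frac{\kappa^2}{2n}\rho(z)+\tilde O(n^{-0.04})=\rho(z)+\tilde O(n^{-0.04})=O(1).$$
Its coefficients are at most $2\tau/\theta=\tilde O(n^{-0.01})$, and (11) gives $\sum_{v\ne u}q_v\,p(uv,z)=\tilde O(n^{-0.47})$. Apply the Kim–Vu inequality with $b=2\tau/\theta$ and $t=\log^2n$. With probability $1-o(1)$, the deviation is $\tilde O(n^{-0.005})=o(\alpha)$ for all $z$.

The count in (R4) has expectation $O(n)$, and this expectation is at least $\frac n2\sum_{e:\,z,z'\in S_e}\mu_e$. Apply the Kim–Vu inequality with $b=2k$ and $t=\log^2n$. With probability $1-o(1)$, the deviation is $\tilde O(n^{3/4})$ for all $z,z'$.

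By (6) and (12), $\mathbb E\sum_{e\subseteq R}1/s_e=\tilde O(n)$. So the count in (R5) has expectation $\tilde O(n^{0.02})$. By (11), the sum in (R6) has expectation $\tilde O(n^{0.53})$. Markov's inequality gives both properties. ∎

### Adjusting the sample

Fix $R$ satisfying (R1)–(R6), and put $I=J\setminus V(G)$. We construct the branch sequence in three steps.

1. Delete from $R$ all vertices of $V(G)\cup J$, and one vertex from each pair counted in (R5). This deletes $O(n^{0.025})$ vertices.

2. Let $L$ be the set of remaining vertices in $M$, ordered by $\prec$. By Lemma 8(iii) and (R2), every $z\in I$ has $\Omega(k)$ in-neighbours and $\Omega(k)$ out-neighbours in $L$. Apply Lemma 7. This deletes $\tilde O(n^{0.02})$ vertices of $L$, reorders the rest of $L$, and provides pairs $e_z$ for $z\in I$.

3. By (R1), at least $k$ vertices of $R$ remain. Delete $O(n^{1/3})$ further vertices of $L$, avoiding all the pairs $e_z$, so that exactly $k-|A|$ vertices of $R$ remain. This is possible because $|L|=\Omega(k)$ by (10) and (R2). Then add $A$.

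Let $B$ be the resulting set of $k$ vertices. Order it by $\prec$, except that the interval $B\cap M$ receives the order from step 2. This is our branch sequence. Note that
$$|R\setminus B|=O(n^{1/3}),\qquad |(R\setminus B)\cap(P\cup Q)|=O(n^{0.025}). \tag{13}$$

Subdivide the pairs inside $A$ as in $G$, and subdivide $e_z$ by $z$ for each $z\in I$. This treats $\tilde O(n^{0.01})$ pairs, using distinct vertices outside $B$. Let $\mathcal E$ be the set of all other pairs in $B$, and let
$$Z=V\setminus(B\cup V(G)\cup J)$$
be the set of unused vertices. Since $n=k+\binom k2$, we have $|\mathcal E|=|Z|$.

On every pair in $\mathcal E$, the branch order agrees with $\prec$. It therefore remains to find a perfect matching in the bipartite graph that joins $e\in\mathcal E$ to $z\in Z$ when $z\in S_e$.

We record three facts. First, (13) implies that
$$\text{all but }O(n^{5/6})\text{ pairs }e\subseteq R\text{ belong to }\mathcal E. \tag{14}$$

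Second, each pair in $\mathcal E$ lies inside $R$ or joins $A$ to $R$. By (R3), (R6), (2) and Proposition 4(c),
$$\sum_{e\in\mathcal E}p(e,z)\le\rho(z)+o(\alpha)+2\tau n^{0.6}\le1+\frac\alpha2\qquad\text{for all }z. \tag{15}$$

Third, every $e\in\mathcal E$ has $s_e\ge n^{-0.98}$, by step 1 and (R6). By (R2) and the bound $q_v\le6\ell nq\,w_v$,
$$w(S_e\setminus Z)\le\tau\big(|S_e\cap R|+|V(G)|+|J|\big)\le\tilde O(n^{-0.47})\,w(S_e)+\tilde O(n^{-0.99}).$$
As $s_e=w(S_e)+\theta$, it follows that
$$w(S_e\cap Z)\ge(1-o(\alpha))\,s_e\qquad\text{for all }e\in\mathcal E. \tag{16}$$

## 7. Hall's condition

For $Y\subseteq Z$ let $\mathcal N(Y)=\{e\in\mathcal E:S_e\cap Y\ne\emptyset\}$. Suppose for a contradiction that
$$|\mathcal N(Y)|<|Y|$$
for some $Y\subseteq Z$. Write $\bar Y=V\setminus Y$. The following three cases cover all possibilities.

### Case 1: $w(\bar Y)\le\beta/2$

Put $X=Z\setminus Y$ and $\mathcal F=\mathcal E\setminus\mathcal N(Y)$. Then $|\mathcal F|>|X|$. Every $e\in\mathcal F$ has $S_e\cap Z\subseteq X\subseteq\bar Y$, so (16) gives $s_e\le\beta$. Using (16) again,
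$$p(e,X)=(1+\alpha)\frac{w(S_e\cap Z)}{s_e}\ge1+\frac\alpha2 .$$
Summing over $\mathcal F$ and applying (15) gives $|\mathcal F|\le|X|$, a contradiction.

### Case 2: $w(\bar Y)>\beta/2$ and $|Y|\ge n^{0.89}$

Put $y=n\,w(Y)$. By Proposition 4(a), $|Y|\le3\ell y$. By (2),
$$(1+\alpha)|Y|\ge\sum_{e\in\mathcal N(Y)}p(e,V)=\sum_{e\in\mathcal E}p(e,Y)+\sum_{e\in\mathcal N(Y)}p(e,\bar Y). \tag{17}$$

At most $w(Y)/\tau=y\ell^{-5}$ vertices of $Y$ have weight $\tau$. So Proposition 4(c), (R3) and (14) give
$$\sum_{e\in\mathcal E}p(e,Y)\ge(1-\alpha)|Y|-y\ell^{-5}-O(n^{5/6}).$$

For the last sum in (17), note that $p(e,\bar Y)\ge w(S_e\cap\bar Y)/2$. Also, the ratio $w(S_e\cap Y)/w(Y)$ is at most $1$ and vanishes for $e\in\mathcal E\setminus\mathcal N(Y)$. Using (R4), (14) and then Lemma 5, we obtain
$$\begin{aligned}
\sum_{e\in\mathcal N(Y)}p(e,\bar Y)
&\ge\frac1{2w(Y)}\sum_{e\in\mathcal E}w(S_e\cap Y)\,w(S_e\cap\bar Y)\\
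&=\frac1{2w(Y)}\sum_{z\in Y,\ z'\in\bar Y}w_zw_{z'}\,|\{e\in\mathcal E:z,z'\in S_e\}|\\
&\ge\frac{n\,\Gamma(\bar Y,Y)}{4w(Y)}-O(n^{5/6})\\
&\ge\frac{c_0\beta^2}{16}\,y-O(n^{5/6}).
\end{aligned}$$
Substituting both bounds into (17) yields
$$\frac{c_0}{256\,\ell^{2}}\,y\le2\alpha|Y|+y\ell^{-5}+O(n^{5/6})\le(6\ell^{-3}+\ell^{-5})\,y+O(n^{5/6}).$$
This is impossible for large $n$, because $y\ge n^{0.89}/(3\ell)$.

### Case 3: $|Y|<n^{0.89}$

Write $\deg z=|\mathcal N(\{z\})|$. The set $Y$ is nonempty, and every $z\in Y$ satisfies $\deg z<|Y|$.

Let $b^\pm_W(z)=|N^\pm(z)\cap W\cap B|$. By (R2) and (13), for each $W$ listed in (R2),
$$b_W^\pm(z)\ge\tfrac k3\,d_W^\pm(z)-O(n^{1/3}). \tag{18}$$
If $u,v\in B$, $u\to z\to v$ and $c(u)<c(v)$, then $z\in S_{uv}$. All but $\tilde O(n^{0.01})$ such pairs belong to $\mathcal E$. By (10) and (18), $b^+_{M\cup Q}(z)\ge k/34$ for $z\in P$, and $b^-_{P\cup M}(z)\ge k/34$ for $z\in Q$. Hence
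$$\deg z\ge\tfrac k{40}\,b_P^-(z)\quad(z\in Z\cap P),\qquad \deg z\ge\tfrac k{40}\,b_Q^+(z)\quad(z\in Z\cap Q). \tag{19}$$

We claim that $Y\subseteq E$. If $z\in Z$ lies in $P\setminus P_0$ or in $Q\setminus Q_0$, then (18) and (19) give $\deg z=\Omega(\eta k^2)=\Omega(n^{0.9})$. So $z\notin Y$.

If $z\in Z\cap M$, then by (10) one of $d_M^+(z),d_M^-(z)$ is at least $1/11$. By (9), either $d_P^-(z),d_M^+(z)\ge1/12$, or $d_M^-(z),d_Q^+(z)\ge1/12$. In both cases (18) gives $\deg z=\Omega(n)$, so again $z\notin Y$. This proves the claim.

Since $Y$ is disjoint from $A\cup J$, Lemma 8(ii) and (19) show that every $z\in Y$ has $\deg z\ge k/40$. Therefore $|Y|>k/40$, and $q|Y|=\Omega(n^{0.03})$.

Suppose that $|Y\cap P_0|\ge|Y|/2$. By averaging in $T[Y\cap P_0]$, some $z\in Y\cap P_0$ has at least $|Y|/5$ in-neighbours in $P_0$. Each of them has $q_v\ge q$. By (R2) and the second bound in (13),
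$$b_P^-(z)\ge\frac{q|Y|}{10}-\ell-O(n^{0.025})\ge\frac{q|Y|}{20}.$$
Now (19) gives $\deg z\ge qk|Y|/800>|Y|$, a contradiction. Otherwise $|Y\cap Q_0|\ge|Y|/2$, and the same argument applies with out-neighbours in $Q_0$.

### Conclusion

Hall's condition holds, so there is a perfect matching between $\mathcal E$ and $Z$. Together with the pairs already subdivided, it gives a spanning copy of $H_k$ in $T$ with branch set $B$. Thus $\vec r(H_k)\le\binom{k+1}{2}$. The reverse inequality holds because $|V(H_k)|=\binom{k+1}2$. This proves Theorem 1. ∎

The proof requires $k$ to be very large. We do not know whether $\vec r(H_k)=\binom{k+1}{2}$ for every $k$.
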